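\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,left=2cm,right=2cm]{geometry}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\de}{\,{\rm d}}
\newcommand{\cc}{\mathcal C}
\newcommand{\dd}{\mathcal D}
\newcommand{\one}{\mathbf 1}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The density threshold for phase retrieval from a sequence of fractional Fourier transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Finitely many intensities $|F_\theta\psi|^2$ of fractional Fourier transforms never determine all signals $\psi\in L^2(\R)$ up to a constant phase, whereas an interval of angles does. We locate a sharp threshold between these cases. Given a nonincreasing summable sequence $\ell_k>0$, we prove that all decreasing sequences of angles with gaps comparable to $\ell_k$ solve the phase retrieval problem if and only if $\sum_k\ell_k\log(1/\ell_k)=\infty$. Thus the angles $\theta_k=1/\log k$ suffice, while for each $\alpha>1$ some regularly spaced sequence approaching its limit like $(\log k)^{-\alpha}$ does not. We also prove that no sequence with $\sum_k|\theta_k-\theta_*|<\infty$ suffices. In quantum mechanics, these results tell how densely a sequence of rotated quadratures must accumulate to guarantee the determination of all pure states.
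\end{abstract}

\section{Introduction}

An intensity measurement records the modulus of a complex signal and loses its phase. Phase retrieval asks when several such measurements restore what was lost. Its quantum mechanical prototype is Pauli's question of whether a wave function is fixed by its position and momentum distributions \cite{Pauli}. The answer is negative, which leads one to enlarge the set of measurements.

The fractional Fourier transforms $F_\theta$ interpolate between position and momentum, and Jaming \cite{Jaming} asked for which sets of angles the intensities $|F_\theta\psi|^2$ determine $\psi$ up to a constant phase. Carmeli, Heinosaari, Schultz and Toigo \cite{CHST} showed that three angles never suffice. Andreys and Jaming \cite{AJ} excluded finite sets of angles with rational cotangents, and Fang and Hou \cite{FH} recently excluded all finite sets. On the positive side, a dense set of angles determines even the mixed states \cite{KS}. A theorem of Pineau, Ramos and Taylor on Schr\"odinger evolutions \cite{PRT} implies that an interval of angles determines the pure ones. These results leave open whether every infinite set suffices, and whether any nowhere dense set does.

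In this paper we answer both questions and find the critical spacing. Consider decreasing sequences of angles whose gaps $\theta_k-\theta_{k+1}$ are comparable to a given nonincreasing summable sequence $\ell_k$. Our main result, Proposition \ref{prop:main}, states that all of them solve the phase retrieval problem exactly when
\[
\sum_k\ell_k\log(1/\ell_k)=\infty .
\]
This is the condition in Carleson's theorem on boundary zeros of smooth analytic functions \cite{Carleson}. We also show that every sequence with $\sum_k|\theta_k-\theta_*|<\infty$ fails (Proposition \ref{prop:summable}). The two sides of our results contain the theorem of \cite{FH} that finite sets fail, and the free case of the uniqueness theorem of \cite{PRT}.

For uniqueness we use the Wronskian of two Schr\"odinger waves and local smoothing, as is done in \cite{PRT}. Since discrete times do not give equality of the currents, we work at complex times and derive an approximate differential equation for the Wronskian. For nonuniqueness we use the switching components of discrete tomography \cite{HT,MPS}. One step uses the oscillating perpendicular correction of \cite{FH}, an idea that goes back to Nash \cite{Nash}. We close by describing the sequences that our methods leave undecided. The need for many measurements is particular to fractional Fourier transforms: position together with one specially constructed observable already determines all pure states \cite{LOPT}.

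\section{Quantum mechanical setting}

Let $Q$ and $P=-i\partial_x$ be the position and momentum operators on $L^2(\R)$, and let $F\psi=\widehat\psi$ be the unitary Fourier transform. The operator $F_\theta$ multiplies the $n$th Hermite function by $e^{-in\theta}$. In the pure state given by a unit vector $\psi$, the rotated quadrature $Q\cos\theta+P\sin\theta$ has the probability density $|F_\theta\psi|^2$.

\begin{definition}
A nonempty set $\Theta\subset\R$ is \emph{determining} if any $\psi,\varphi\in L^2(\R)$ with $|F_\theta\psi|=|F_\theta\varphi|$ for all $\theta\in\Theta$ are linearly dependent.
\end{definition}

In the terminology of \cite{CHST}, the corresponding quadratures are then informationally complete with respect to pure states. Angles matter only modulo $\pi$, and translating $\Theta$ has no effect because $F_{\theta+\alpha}=F_\theta F_\alpha$.

Where $t=\tan\theta$ and $s=\cot\theta$ are defined, the quadrature is a multiple of $Q+tP$ and of $P+sQ$. Hence $F_\theta$ may be replaced in the definition by either of
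\[
e^{-itP^2/2},\qquad T_s=Fe^{isQ^2/2}.
\]
We call $t$ the \emph{time} and $s$ the \emph{slope}. For $z=(q,p)\in\R^2$, the Weyl operator $W(z)f(x)=e^{ip(x-q/2)}f(x-q)$ satisfies
\begin{equation}\label{eq:cov}
T_sW(z)f(x)=e^{-iq(x-\pi_s(z)/2)}\,T_sf(x-\pi_s(z)),\qquad \pi_s(z)=p+sq .
\end{equation}
The letters $C,c$ denote positive constants that may change from line to line.

\section{Closely spaced quadratures}

Fix unit vectors $\psi,\varphi$, and put $u(z)=e^{-izP^2/2}\psi$ and $v(z)=e^{-izP^2/2}\varphi$ for $\im z\le0$. When $\im z<0$, these functions are holomorphic in $z$ and entire in $x$. Their $j$th derivatives in $x$ are $O(1+|\im z|^{-j/2-1/4})$ for real $x$. Define
\[
K_z(X,y)=u(z,X+\tfrac y2)\overline{u(z,X-\tfrac y2)}-v(z,X+\tfrac y2)\overline{v(z,X-\tfrac y2)} .
\]
We first show that equality of the intensities at closely spaced times makes $K_z$ vary slowly in $X$.

\begin{proposition}\label{prop:kernel}
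Let $J=[t-r,t+r]\subset[-1,1]$ and $0<\delta\le r$. Suppose that each closed subinterval of $J$ of length $\delta$ contains a time $\tau$ with $|u(\tau)|=|v(\tau)|$. Then, for $0<h\le1$, $j\le4$ and $m\le2$,
\[
|\partial_X^j\partial_y^mK_{t-ih}(X,y)|\le C\delta h^{-N}+Ch^{-m/2}\Big(\frac{|y|+\sqrt h}{r}\Big)^{j+1},
\]
where $C$ and $N$ are absolute constants.
\end{proposition}

\begin{proof}
We claim that, for a Schwartz function $\chi$, the total variation of $\tau\mapsto\int\chi|u(\tau)|^2$ on $[-1,1]$ is at most
\begin{equation}\label{eq:BV}
C\|\chi'\|_1+C\int p^2|\widehat\chi(p)|\de p .
\end{equation}
By approximation we may take $\psi$ to be a Schwartz function. The derivative in $\tau$ is a constant times
\[
\iint(\xi-\eta)(\xi+\eta)\,\widehat\chi(\eta-\xi)\,\widehat u(\tau,\xi)\overline{\widehat u(\tau,\eta)}\de\xi\de\eta .
\]
Write $\xi+\eta=(\operatorname{sgn}\xi+\operatorname{sgn}\eta)|\xi\eta|^{1/2}+R$, where $|R|\le|\xi-\eta|$. The remainder contributes the second term of \eqref{eq:BV}. The rest is at most $C\int|\chi'|\,|u_1|\,|u_2|\de x$, where $u_1=|P|^{1/2}u$ and $u_2=\operatorname{sgn}(P)u_1$. Plancherel's theorem in the variable $\xi^2/2$, applied on each half-line, gives the local smoothing bound $\int|u_i(\tau,x)|^2\de\tau\le2$ for every $x$ (cf.\ \cite{KPV}). This proves the claim.

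Put $\rho=|u|^2-|v|^2$ and $\tilde\rho(\tau,p)=\int\rho(\tau,x)e^{-ipx}\de x$. Let $\sigma$ be the convolution of $\rho$ in $x$ with the Gaussian whose multiplier is $e^{-hp^2/8}$. Divide $J$ into intervals with lengths between $\delta$ and $2\delta$. Each contains a zero of $\sigma(\cdot,x)$, so \eqref{eq:BV} gives
\begin{equation}\label{eq:sigma}
\sup_x\int_J|\sigma(\tau,x)|\de\tau\le C\delta h^{-3/2}.
\end{equation}

In the Fourier representation of $K_{t-ih}$, use the variables $p=\xi-\eta$ and $\mu=(\xi+\eta)/2$. The damping factor is $e^{-h\mu^2-hp^2/4}$. Write $e^{-h\mu^2}$ as the Fourier integral of $\gamma(y)=(4\pi h)^{-1/2}e^{-y^2/4h}$ to obtain
\[
\partial_X^j\partial_y^mK_{t-ih}(X,y)=\frac1{2\pi}\iint e^{ipX-hp^2/4}(ip)^j\gamma^{(m)}(y+\tau p)\,\tilde\rho(t+\tau,p)\,|p|\de\tau\de p .
\]
On $|\tau|>r$ we use $|\tilde\rho|\le2$ and substitute $y'=\tau p$. This part is at most
\[
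C\int|\gamma^{(m)}(y+y')|\,(|y'|/r)^{j+1}\de y',
\]
which gives the second term of the assertion. For $|\tau|\le r$, the function $p\mapsto|p|p^je^{-hp^2/8}\gamma^{(m)}(y+\tau p)$ and its second derivative are measures of mass at most $Ch^{-N'}$, uniformly in $y$ and $\tau$. Its Fourier transform is therefore bounded by $Ch^{-N'}(1+x^2)^{-1}$, and \eqref{eq:sigma} gives the first term.
\end{proof}

The next observation converts smallness into vanishing. Put $J_n=2^{-n}[0.7,0.8]$.

\begin{proposition}\label{prop:log}
Let $\Phi$ be holomorphic for $\im z<0$, with $|\Phi(z)|\le C(1+|\im z|^{-M})$ for some integer $M\ge 0$. Suppose that $|\Phi(t-ih_n)|\le h_n^{1/5}$ for $t\in J_n$ and $n\in\mathcal N\subset\mathbb N$, where $0<h_n\le8^{-n}$ and $\sum_{n\in\mathcal N}2^{-n}\log(1/h_n)=\infty$. Then $\Phi=0$.
\end{proposition}

\begin{proof}
Let $z$ lie on the upper half of the circle $|z+i|=1$, with $\re z\in2^{-n}[0.74,0.76]$ and $n\in\mathcal N$ large. Then $|\im z|$ is comparable to $4^{-n}$. In the half-plane below the line $\R-ih_n$ we have $|\Phi|\le Ch_n^{-M}$, and the harmonic measure at $z$ of the complement of $J_n-ih_n$ is $O(2^{-n})$. Hence $\log|\Phi(z)|\le\frac16\log h_n$.

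On the disc $|z+i|<1$ we have $|\im z|\ge|z|^2/2$, so $z^{2M}\Phi(z)$ is bounded there. The logarithm of its modulus has boundary integral $-\infty$, so it vanishes identically.
\end{proof}

\begin{definition}
Let $0<\delta_n\le1$. A set $\Theta$ is \emph{$(\delta_n)$-dense at $\theta_*$} if, for all large $n$, it meets every closed interval of length $\delta_n$ contained in $I_n=\theta_*+[2^{-n-1},2^{-n}]$.
\end{definition}

\begin{proposition}\label{prop:unique}
If $\Theta$ is $(\delta_n)$-dense at $\theta_*$ and $\sum_n2^{-n}\log(1/\delta_n)=\infty$, then $\Theta$ is determining.
\end{proposition}

\begin{proof}
Take $\theta_*=0$, and suppose that linearly independent unit vectors $\psi,\varphi$ have the same intensities. Let $\mathcal N$ consist of the sufficiently large $n$ with $\log(1/\delta_n)\ge2^{n/2}$. The series over $\mathcal N$ still diverges. For $n\in\mathcal N$ and $t\in J_n$, Proposition \ref{prop:kernel} applies with $r=2^{-n}/10$, $\delta=2\delta_n$ and $h=h_n:=\delta_n^{1/(N+1)}$.

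We consider quantities at the points $z=t-ih_n$, uniformly for $|x|\le1$. Call them \emph{tame} if they are $O(2^{Cn})$ and \emph{small} if they are $O(2^{Cn}\sqrt{h_n})$. Note that $h_n$ decays faster than any power of $2^{-n}$. Primes denote derivatives in $x$.

\emph{Step 1: derivatives.} Choose $\chi_1,\chi_2\in C_c^\infty(\R)$ such that the matrix with rows $(\langle\psi|\chi_i\rangle,\langle\varphi|\chi_i\rangle)$ is invertible. By continuity, the corresponding matrix for $u(z),v(z)$ has a bounded inverse for $z$ near $0$. We have
\[
\langle u(z)|\chi_i\rangle u(z,x)-\langle v(z)|\chi_i\rangle v(z,x)=\int K_z(x-\tfrac y2,y)\chi_i(x-y)\de y .
\]
Proposition \ref{prop:kernel} with $m=0$ now shows that $u,v$ and their first four derivatives are tame. Next put
\[
m_j=\bar uu^{(j)}-\bar vv^{(j)}=(\tfrac12\partial_X+\partial_y)^jK_z(x,0).
\]
By the same proposition, $m_j^{(i)}$ is small for $0\le j\le i\le2$.

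\emph{Step 2: an equation for the Wronskian.} Let $w=uv'-u'v$ and $w_2=u'v''-u''v'$. Both $f=u$ and $f=v$ satisfy
\begin{equation}\label{eq:ode}
wf''-w'f'+w_2f=0 ,
\end{equation}
and consequently $wm_2-w'm_1+w_2m_0=0$. Divide this by $w$, differentiate twice and multiply by $w^3$. The result is a polynomial identity. In it, every term contains a small factor and otherwise tame ones, except for $m_1\Lambda$, where
\[
\Lambda=w^3(w'/w)''=w^2w'''-3ww'w''+2(w')^3 .
\]
So $m_1\Lambda$ is small. The identity $|w|^2=|m_1|^2-m_0(|u'|^2-|v'|^2)$ then shows that
\begin{equation}\label{eq:small}
|w\Lambda|^2\quad\text{and}\quad(|w|^2)'\quad\text{are small.}
\end{equation}
By Proposition \ref{prop:log}, $w\Lambda=0$ for $\im z<0$ and $|x|\le1$, and hence for all $x$. The entire functions $u(z),v(z)$ are linearly independent, so $w(z,\cdot)$ is not identically zero. Thus $w'/w$ is affine in $x$. It follows that $w$ has no zeros and that $\log w$ is a polynomial in $x$ of degree at most two.

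\emph{Step 3: exclusion of Gaussian Wronskians.} The Schr\"odinger equation gives $w_2=\frac12w''+i\partial_zw$. Hence $w_2/w$ is also a polynomial in $x$ of degree at most two. By \eqref{eq:ode}, $u(-i)$ and $v(-i)$ are annihilated by an operator that is quadratic in $Q,P$ and has coefficient $1$ at $P^2$. Passing from time $-i$ to time $z$ replaces $Q$ by $Q-(z+i)P$, as one checks on the Fourier side. Therefore, whenever $\im z\le0$, both $u(z)$ and $v(z)$ are annihilated in the sense of distributions by
\[
A_2(z)P^2+(A_1(z)Q+A_0(z))P+B(z,Q).
\]
Here the $A_j$ and $B$ are polynomials, $A_2(-i)=1$, and $B$ has degree at most two in $Q$. Where $A_2(z)\ne0$ the solutions are smooth, and Abel's formula gives
\[
(|w|^2)'=(2\alpha(z)x+\beta(z))|w|^2,\qquad\alpha=\im(A_1/A_2),\quad\beta=2\im(A_0/A_2).
\]

Fix a real $t$ with $A_2(t)\ne0$. After an interval of length $(1+|x|)^{-1}$ at $x$ is rescaled to unit length, the equation has bounded coefficients, uniformly in $x$. The $L^2$ norm of the derivative of a solution on that unit interval is then bounded by a constant times its own norm. Hence $u'/(1+|x|)$ and $v'/(1+|x|)$ are square integrable, and $w/(1+|x|)$ is integrable. This forces $\alpha(t)<0$, since otherwise $|w|$ would be bounded below on a half-line.

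On the real axis $\alpha$ is a rational function, so $|\alpha(t)|\ge ct^C$ for small $t>0$. Since $(A_1/A_2)'$ has at most a pole at $0$, also $|\alpha(t-ih_n)|\ge c2^{-Cn}$ for $t\in J_n$. At one of the points $x=\pm1$ we have $|2\alpha x+\beta|\ge2|\alpha|$. By \eqref{eq:small}, $|w(z,1)w(z,-1)|^2$ is small. Proposition \ref{prop:log} shows that this product vanishes identically, contradicting the fact that $w$ has no zeros.
\end{proof}

\section{Quadratures with small switching components}

We now turn to nonuniqueness. Fix an angle $\theta_*$.

\begin{definition}
Let $\Gamma$ be a finite set of angles, distinct from each other and from $\theta_*$ modulo $\pi$. A \emph{switching component} for $\Gamma$ is a nonzero finitely supported function $c:\R^2\to\R$ with two properties: its sum over each line $q\cos\theta+p\sin\theta=\text{const}$, $\theta\in\Gamma$, is zero, and $q\cos\theta_*+p\sin\theta_*$ is injective on its support. We write $\kappa(\Gamma)$ for the least size of such a support.
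\end{definition}

The number $\kappa(\Gamma)$ increases with $\Gamma$. Also $|\Gamma|\le\kappa(\Gamma)^2$, since each angle of $\Gamma$ is determined by two points of the support.

Throughout this section, $\Theta\subset[\theta_*-\frac\pi2,\theta_*+\frac\pi2)\setminus\{\theta_*\}$ is a set such that each $\Theta_n=\{\theta\in\Theta:|\theta-\theta_*|\ge2^{-n}\}$ is finite and
\begin{equation}\label{eq:hyp}
\sum_n2^{-n}\log\kappa(\Theta_n)<\infty .
\end{equation}
We rotate so that $\theta_*=0$ and pass to the locally finite set of slopes $S=\cot\Theta$. Let $S_n=S\cap[-2^n,2^n]$, and let $\kappa_n\le\kappa(\Theta_{n+1})$ be the value of $\kappa$ for the corresponding angles.

The \emph{defect} of a pair $\Psi=(\psi,\varphi)$ is the family $D\Psi=(D_s\Psi)_{s\in S}$, where $D_s\Psi=|T_s\psi|^2-|T_s\varphi|^2$. We measure its members in the space $X\subset L^1\cap L^2$ with norm
\[
\|\rho\|_X=\int\|\rho\|_{L^2[x,x+1]}\de x,
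\]
and give $X^S$ the product topology. The pair has \emph{gap} $d$ if $\psi(x)\overline{\psi(y)}=\varphi(x)\overline{\varphi(y)}$ for $|x-y|<d$. We have
\begin{equation}\label{eq:amb}
T_sa\,\overline{T_sb}\,(x)=\frac1{2\pi}\int e^{-ixq+isq^2/2}A(q,sq)\de q,\qquad A(q,p)=\int a(y+q)\overline{b(y)}e^{ipy}\de y .
\end{equation}
So for a pair with gap $d$, the Fourier transform of $D_s\Psi$ vanishes on $(-d,d)$.

Our building blocks are infinite convolutions of the kind used by Ingham \cite{Ingham}. Put
\[
k_n=n+\lceil5\log_2\kappa_{n+1}\rceil,\qquad h_n=H2^{-n},\qquad w_n=\sum_{m\ge n}k_mh_m,
\]
where $H\ge1$ is an absolute constant chosen below. By \eqref{eq:hyp}, $w_n\to0$. We consider only $n\ge n_0$, where $n_0\ge5$ and $w_{n_0}\le1$; in particular $k_n\le2^n$. Let $\beta_n$ be the convolution of $2k_n$ uniform probability densities on $[-h_n/2,h_n/2]$, and let $b_n=\beta_n*\beta_{n+1}*\cdots$. Then $b_n$ is a smooth probability density supported in $[-w_n,w_n]$, and
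\[
\|b_n\|_2\le2^{n/2},\qquad\|\beta_n^{(j)}\|_1\le(2/h_n)^j\quad(j\le k_n).
\]

Let $\dd$ be the space of $f\in C_c^\infty(\R)$ for which some $C$ satisfies $\|f^{(j)}\|_1\le C^{j+1}2^{mj}$ for all $m\ge n_0$ and $j\le k_m$. It contains $e*b_n$ for each compactly supported $e\in L^1$, so it is dense in the Schwartz space. It also contains $b_n$. Cauchy's estimate on circles of radius $j2^{-m}$ gives $|\partial_x^je^{isx^2/2}|\le C^j2^{mj}$ on bounded intervals, for $|s|\le2^m$ and $j\le2^m$. By the Leibniz rule, $\dd$ is invariant under $e^{isQ^2/2}$ and $W(z)$, and each $f\in\dd$ satisfies
\begin{equation}\label{eq:decay}
|T_sf(x)|\le C(C2^m/|x|)^j\qquad(|s|\le2^m,\ j\le k_m).
\end{equation}

An \emph{atom} of level $n$ and gap $d\ge1$ is a pair $\frac12(a+b,a-b)$ with
\[
a=e^{-irQ^2/2}W(z)(e*b_n),\qquad b=e^{-irQ^2/2}W(z)b_n .
\]
Here $|r|\le2^{n-1}$, $z\in\R^2$, $\|e\|_2\le1$, and $e=0$ on $(-d-2w_n,d+2w_n)$. The supports of $a$ and $b$ are at distance at least $d$, and the defect is $\re(T_sa\,\overline{T_sb})$. Since $b$ is supported in an interval of length $2$, the Sobolev inequality gives $\int\sup_{[x,x+1]}|T_sb|^2\de x\le C\|b\|_2^2$. Hence
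\begin{equation}\label{eq:atom}
\|T_sa\,\overline{T_sb}\|_X\le C\|a\|_2\|b\|_2\le C2^{n/2}.
\end{equation}
Let $\cc_n^d\subset X^S$ be the closed convex hull of the defects of these atoms. It is symmetric and grows as $d$ decreases. By \eqref{eq:cov}, it is invariant under the translations $\rho_s\mapsto\rho_s(\cdot-\pi_s(z))$.

\begin{proposition}\label{prop:atoms}
{\rm(a)} Let $s\in S_{n-1}$, and let $\sigma\in X$ be real with $\widehat\sigma=0$ on $(-d-3w_n,d+3w_n)$. The family equal to $\sigma$ at $s$ and to zero elsewhere belongs to $C2^n\|\sigma\|_X\,\cc_n^d$, where $C$ is absolute.

{\rm(b)} If $\rho\in\cc_n^d$, the family obtained by replacing $\rho_s$ by zero for all $s\in S_n$ belongs to $2\kappa_n^22^{-k_n}\cc_{n+1}^d$.
\end{proposition}

\begin{proof}
Let $E_s$ be the map on $X^S$ that keeps only the component at $s$. We first show that $E_s\cc_n^d\subset\cc_n^d$. Average the translations by $z=y(1,-s)$ against a probability density $g(y)$ whose Fourier transform is supported very close to $0$. This multiplies $\widehat{\rho_{s'}}(q)$ by $\sqrt{2\pi}\,\widehat g((s'-s)q)$. Since $\widehat{\rho_{s'}}$ vanishes on $(-1,1)$ and $s$ is isolated in $S$, the average is $E_s\rho$.

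(a) Take $r=s$, $z=(0,\xi)$, and define $e_\xi$ by $\widehat{e_\xi}=\sigma(\cdot+\xi)\widehat{b_n}$. It has the required support. The resulting defect at $s$ is $\sqrt{2\pi}\,\sigma(x)\widehat{b_n}(x-\xi)^3$, whose integral over $\xi$ is $(b_n*b_n*b_n)(0)\,\sigma(x)$. The constant is at least $1/6$, being the maximum of a probability density on $[-3,3]$. From $|\widehat{b_n}(x)|\le C\min(1,4^n/x^2)$ we get $\int\|e_\xi\|_2\de\xi\le C2^n\|\sigma\|_X$. It remains to apply $E_s$.

(b) By linearity and continuity it suffices to treat one atom. Since $b_n=\beta_n*b_{n+1}$,
\[
(e*b_n)(x)\,b_n(y)=\int(e_v*b_{n+1})(x-v)\,b_{n+1}(y-v)\de v,\qquad e_v(q)=(e*\beta_n)(q+v)\beta_n(v).
\]
Each $e_v$ vanishes on $(-d-2w_{n+1},d+2w_{n+1})$. So the defect is an integral of defects of level $n+1$. By the Leibniz rule,
\[
\int\|\partial_v^{k_n}e_v\|_2\de v\le(4/h_n)^{k_n}.
\]

Fix a smooth even function $\mu$ which is $0$ near $0$ and $1$ outside $(-1,1)$. Then $\mu(p)/p$ is the multiplier of convolution with an integrable function, whose $L^1$ norm we call $c_0$. Put $H=16c_0$. Apply the multiplier $\mu(2^{1-n}p)^{k_n}$ to $e_v$ in the variable $v$. The resulting functions $e'_v$ obey the same support condition, and
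\[
\int\|e'_v\|_2\de v\le(c_02^{1-n})^{k_n}(4/h_n)^{k_n}=2^{-k_n}.
\]
They therefore define a family $\rho'\in2^{-k_n}\cc_{n+1}^d$.

By \eqref{eq:amb}, the defect at $s$ depends on $e_v$ only through $\int e^{ipv}e_v\de v$ at $p=(s-r)q$ with $|q|\ge d$. For $|s|>2^n$ these frequencies satisfy $|p|\ge2^{n-1}$, so $\rho'_s=\rho_s$. The required family is thus $\rho'-\sum_{s\in S_n}E_s\rho'$, and $1+|S_n|\le2\kappa_n^2$.
\end{proof}

Atoms placed far apart in phase space interfere at the slopes for which they are aligned. We shall remove this interference with pairs of the form $(f,\omega f)$, $|\omega|=1$. We call these \emph{null}: they have zero defect at all slopes and have every gap.

Write $G(\psi,\varphi)=|\psi|^2-|\varphi|^2$. For functions of $(x,\vartheta)\in\R\times\T^j$, let a bar denote the mean over the torus, and define the $X$ norm using $L^2([x,x+1]\times\T^j)$ with normalized Haar measure.

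\begin{proposition}\label{prop:torus}
Let $U(x,\vartheta)$ be a $\C^2$-valued trigonometric polynomial on $\T^j$ with Schwartz coefficients, let $s\in\R$, and let $\eta>0$. There is a trigonometric polynomial $V$ on a larger torus $\T^j\times\T^{j'}$ such that each of its frequencies has a nonzero component in $\Z^{j'}$, its coefficients are null pairs in $(T_s\dd)^2$, and
\[
\|G(U+V)-\overline{G(U)}\|_X<\eta,\qquad\|V\|_2^2\le\|G(U)-\overline{G(U)}\|_1+\eta .
\]
\end{proposition}

\begin{proof}
First consider instead a step function $U$, constant on the products of finitely many disjoint bounded intervals $I$ with congruent cubes partitioning $\T^j$, and zero for other $x$. Fix $I$. By matching positive and negative values, write
\[
G(U)-\overline{G(U)}=\sum_ic_i(\one_{C_i}-\one_{C_i'}),\qquad c_i>0,
\]
where the left side is positive on the cubes $C_i$ and negative on the cubes $C_i'$.

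We treat the indices $i$ in turn. Divide the torus of the previously introduced new variables into products $B$ of half-circles, so that the current function is constant on $C_i\times B$ and on $C_i'\times B$. For each $B$ introduce a further variable $\vartheta'$ and add
\[
\sqrt{c_i}\,\operatorname{sgn}(\cos\vartheta')\,\big(\omega'\one_{C_i'\times B},\ \omega\one_{C_i\times B}\big).
\]
Here $\omega'$ and $\omega$ are unimodular numbers perpendicular, in $\C=\R^2$, to the current values of the respective components on these sets. This raises $G$ by $c_i$ on $C_i'\times B$ and lowers it by $c_i$ on $C_i\times B$.

The two components of an added term are translates of each other up to a unimodular factor, so its Fourier coefficients are null. Each of its frequencies involves its own variable and no later one, so different terms have disjoint spectra. We use separate variables for different intervals $I$. The sum $V$ of all added terms satisfies
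\[
G(U+V)=\overline{G(U)},\qquad|U+V|^2=|U|^2+|G(U)-\overline{G(U)}|,\qquad\|V\|_2^2=\|G(U)-\overline{G(U)}\|_1 .
\]

Now put $\|U\|_Y=\||U|^2\|_X^{1/2}$. This norm dominates the $L^2$ norm, and
\[
\|G(U)-G(U')\|_X\le\|U-U'\|_Y(\|U\|_Y+\|U'\|_Y).
\]
The construction gives $\|U+V\|_Y\le\sqrt3\|U\|_Y$. We may therefore approximate the given $U$ in $Y$ by a step function and construct $V$ for the latter. Finally, replace $V$ by a Fej\'er mean and each $\one_I$ by a close element of $T_s\dd$. These changes are arbitrarily small in $Y$ and keep the coefficients null.
\end{proof}

Given $N\ge n_0$, write $m(s)$ for the least $m\ge N$ with $|s|\le2^{m-1}$.

\begin{proposition}\label{prop:place}
Let $Z\ni0$ be a finite subset of $\R^2$ with distinct first coordinates, and let $\Psi_z\in\dd^2$, $z\in Z$, have gap $d$. Put $M=\sum_{z\ne0}\|\Psi_z\|_2^2$, and let $L$ be the number of $s\in S$ for which $\pi_s$ is not injective on $Z$. For any $N\ge n_0$ and $\varepsilon>0$ there are $\lambda>0$ and $\Psi'\in\dd^2$ with gap $d$, equal to $\Psi_0$ on a prescribed bounded interval, such that
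\begin{gather*}
\|\Psi'-\Psi_0\|_2^2\le M+2L(\|\Psi_0\|_2\sqrt M+M)+\varepsilon,\\
\Big\|D_s\Psi'-\sum_{z\in Z}(D_s\Psi_z)(\cdot-\lambda\pi_s(z))\Big\|_X\le\varepsilon^{k_{m(s)}}\qquad(s\in S).
\end{gather*}
\end{proposition}

\begin{proof}
Consider a line $\pi_s=l$, $s\in S$, containing at least two points $z=(q_z,p_z)$ of $Z$. Let $\gamma=(\gamma_1,\dots,\gamma_j)$ be a basis of the additive group generated by these $q_z$. Define a trigonometric polynomial $U$ on $\T^j$ by
\[
U(x,\tau\gamma)=\sum_{\pi_s(z)=l}e^{-iq_z\tau}\,T_s\Psi_z(x),\qquad\tau\in\R .
\]
Then $\overline{G(U)}$ is the sum of the $D_s\Psi_z$ over the line. Apply Proposition \ref{prop:torus} with a small $\eta$, and choose $\gamma'\in\R^{j'}$. For each frequency $(\nu,\nu')$ of $V$, add to $Z$ the point $z'$ on the line with $q_{z'}=-\nu\cdot\gamma-\nu'\cdot\gamma'$. Attach to it the null pair $\Psi_{z'}$ for which $T_s\Psi_{z'}$ is the corresponding coefficient.

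Do this for all the finitely many such lines. Choose the entries of all the vectors $\gamma'$ algebraically independent over the countable field generated by $S$ and the coordinates of $Z$. The enlarged set $Z'$ still has distinct first coordinates. Moreover, two of its points have the same value of some $\pi_s$, $s\in S$, only if they lie on one of the lines just treated at that slope.

Put $\Psi'=\sum_{z\in Z'}W(\lambda z)\Psi_z$. For large $\lambda$ the supports of the summands are far apart. Hence $\Psi'$ has gap $d$ and agrees with $\Psi_0$ on the prescribed interval. For one slope, the Cauchy--Schwarz inequality bounds the sum of $\|G(U)-\overline{G(U)}\|_1$ over its lines by $2\|\Psi_0\|_2\sqrt M+2M$, since $G(T_s\Psi_0)$ cancels against its mean. This gives the first estimate.

By \eqref{eq:cov}, the summands on a treated line contribute to $T_s\Psi'$ the function
\[
(U+V)\big(x-\lambda l,\ \tau(\gamma,\gamma')\big),\qquad\tau=\lambda(x-\lambda l/2).
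\]
The entries of $(\gamma,\gamma')$ are rationally independent. By the Riemann--Lebesgue lemma and dominated convergence, the $X$ norm of the error on this line tends to $\|G(U+V)-\overline{G(U)}\|_X<\eta$ as $\lambda\to\infty$. Only finitely many slopes are concerned, so $\eta$ can be chosen to make these errors less than half of the permitted amount.

The remaining errors are products of summands with $\pi_s(z)\ne\pi_s(z')$. As $S$ is locally finite and $q_z\ne q_{z'}$, we have $|\pi_s(z-z')|\ge c2^m$ with $m=m(s)$ and $c$ independent of $s$. The two factors are thus centered at distance at least $c\lambda2^m$. At each point, apply \eqref{eq:decay} with $j=k_m$ to the factor with the more distant center, and with $j=0,2$ to the other. The product has $X$ norm at most $C2^m(C/\lambda)^{k_m}$. Since $k_m\ge m$, a large $\lambda$ gives the second estimate for all $s$ simultaneously.
\end{proof}

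\begin{proposition}\label{prop:nonunique}
If \eqref{eq:hyp} holds, then $\Theta\cup\{\theta_*\}$ is not determining.
\end{proposition}

\begin{proof}
Put $\tau_n=8^{-n}\kappa_n^{-5}$ and $d_n=1+2^{1-n}$. We construct pairs $\Psi^n\in\dd^2$ with gap $d_n$ such that
\begin{equation}\label{eq:ind}
D\Psi^n=\sum_{m\ge n}\rho^m,\qquad\rho^n\in\tau_n\cc_n^{d_n},\qquad\rho^m\in(\tfrac12-2^{-n})\tau_m\cc_m^{d_n}\quad(m>n).
\end{equation}
The series converges in $X^S$ by \eqref{eq:atom}. For $\Psi^{n_0}$ take $\sqrt{\tau_{n_0}}$ times an atom with compactly supported $e\ne0$. Its components are linearly independent.

Suppose that $\Psi^n$ is given. Choose $N>n$ with $3w_N\le2^{-n}$, and a small $\varepsilon\le2^{-n}$ to be specified below. There are finitely many atoms $\mathsf A_i$ of level $n$ and gap $d_n$, with compactly supported $e$, and weights $t_i>0$ with $\sum_it_i\le\tau_n$, such that
\[
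\Big\|\rho^n_s-\sum_it_iD_s\mathsf A_i\Big\|_X\le\varepsilon^{k_N}\qquad(s\in S_n).
\]
Take a switching component $c$ for $S_n$ with $\kappa_n$ points. After translation and normalization, $c(0)=1$ and $|c|\le1$. Choose numbers $\gamma_i$ algebraically independent over the field generated by $S$ and the coordinates of its support.

Place $\Psi^n$ at $0$. For each $i$ and each $z\ne0$ in the support, place at $\gamma_iz$ a pair with defect $t_ic(z)D\mathsf A_i$. It is obtained by multiplying the functions $a,b$ of $\mathsf A_i$ by real constants, and its squared norm is at most $t_i2^{n/2}$ if we make their norms equal. An equality $\pi_s(\gamma_iz)=\pi_s(\gamma_{i'}z')$ with $i\ne i'$ forces $\pi_s(z)=0$. Thus Proposition \ref{prop:place} applies with $L\le\kappa_n^2$ and $M\le\kappa_n\tau_n2^{n/2}$. It yields a pair $\Psi^{n+1}$ that agrees with $\Psi^n$ on the support of $\Psi^{n_0}$ and satisfies
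\begin{equation}\label{eq:cost}
\|\Psi^{n+1}-\Psi^n\|_2^2\le C2^{-n}(1+\|\Psi^n\|_2).
\end{equation}

Up to the error in that proposition, the defect has changed by
\[
\chi_s=\sum_it_i\sum_{z\ne0}c(z)\,(D_s\mathsf A_i)(\cdot-\lambda\gamma_i\pi_s(z)).
\]
For $s\in S_n$ the line sums of $c$ vanish, so $\chi_s=-\sum_it_iD_s\mathsf A_i$. Also $\rho^n+\chi\in\kappa_n\tau_n\cc_n^{d_n}$. By Proposition \ref{prop:atoms}(b), the part $\rho'$ of $\rho^n+\chi$ outside $S_n$ belongs to
\[
2\kappa_n^32^{-k_n}\tau_n\,\cc_{n+1}^{d_n}\subset\tfrac12\tau_{n+1}\cc_{n+1}^{d_n}.
\]
We conclude that
\[
D\Psi^{n+1}=\rho'+\sum_{m>n}\rho^m+\sigma,\qquad\|\sigma_s\|_X\le2\varepsilon^{k_{m(s)}}.
\]
Each $\widehat{\sigma_s}$ vanishes on $(-d_n,d_n)$, because this holds for all other terms.

For $m\ge N$ there are at most $\kappa_m^2$ slopes with $m(s)=m$, and $d_{n+1}+3w_m\le d_n$. By Proposition \ref{prop:atoms}(a), the corresponding part of $\sigma$ lies in $C2^m\kappa_m^2\varepsilon^{k_m}\cc_m^{d_{n+1}}$. Now $2^m\kappa_m^2/\tau_m=16^m\kappa_m^7\le16^{k_m}$. If $\varepsilon$ is small enough in terms of $n$ alone, this part therefore lies in $2^{-n-1}\tau_m\cc_m^{d_{n+1}}$ for every $m\ge N$. Adding these parts to the $\rho^m$, and $\rho'$ to $\rho^{n+1}$, gives \eqref{eq:ind} for $n+1$.

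By \eqref{eq:cost}, the pairs $\Psi^n$ are bounded and converge in $L^2$ to a pair $(\psi,\varphi)$. It agrees with $\Psi^{n_0}$ on the support of the latter, so $\psi$ and $\varphi$ are linearly independent. By \eqref{eq:atom} and \eqref{eq:ind},
\[
\|D_s\Psi^n\|_1\le C\sum_{m\ge n}2^{m/2}\tau_m\longrightarrow0 .
\]
Hence $|T_s\psi|=|T_s\varphi|$ for all $s\in S$. Finally, $|\psi|=|\varphi|$ because every $\Psi^n$ has a positive gap.
\end{proof}

\section{Main results}

To apply Proposition \ref{prop:nonunique} we need switching components. Choose a nonzero vector $v_\theta$ parallel to the line $q\cos\theta+p\sin\theta=0$ for each $\theta\in\Gamma$, and form the convolution
\begin{equation}\label{eq:product}
c=\mathop{\ast}_{\theta\in\Gamma}(\delta_0-\delta_{v_\theta})
\end{equation}
of differences of point masses. This classical construction \cite{HT} gives a nonzero function with vanishing line sums. If the lengths of the $v_\theta$ grow fast enough, the injectivity condition holds as well. Therefore $\kappa(\Gamma)\le2^{|\Gamma|}$, which already excludes all rapidly convergent sequences.

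\begin{proposition}\label{prop:summable}
If $\sum_k|\theta_k-\theta_*|<\infty$, then the set of angles $\theta_k$ is not determining.
\end{proposition}

\begin{proof}
Reduce the angles modulo $\pi$ and omit $\theta_*$. Then
\[
\sum_n2^{-n}\log_2\kappa(\Theta_n)\le\sum_n2^{-n}|\Theta_n|\le2\sum_k|\theta_k-\theta_*|<\infty,
\]
and Proposition \ref{prop:nonunique} applies.
\end{proof}

Much smaller components exist for rational directions. Suppose that $\cot\theta_*$ is irrational and that each $\theta\in\Gamma$ has $\cot\theta=a/b$ with integers $|a|,|b|\le R$. Taking $v_\theta=(b,-a)$ puts the support of \eqref{eq:product} in a square of $\Z^2$ with side $|\Gamma|R$. Injectivity is automatic on $\Z^2$, and $|\Gamma|\le(2R+1)^2$. Thus
\begin{equation}\label{eq:poly}
\kappa(\Gamma)\le CR^6 .
\end{equation}
This bound matches Proposition \ref{prop:unique} and gives our main result.

\begin{proposition}\label{prop:main}
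Let $\ell_1\ge\ell_2\ge\dots>0$ be summable. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\sum_k\ell_k\log(1/\ell_k)=\infty$.
\item[\rm(ii)] Every sequence of angles satisfying $C^{-1}\ell_k\le\theta_k-\theta_{k+1}\le C\ell_k$ for some $C$ and all $k$ is determining.
\end{enumerate}
\end{proposition}

\begin{proof}
Consider a sequence as in (ii), with limit $\theta_*$. For $x\in(\theta_*,\theta_1]$, define $k(x)$ by $\theta_{k(x)+1}<x\le\theta_{k(x)}$. Put $\epsilon_n=\ell_{k(\theta_*+2^{-n})}$ for large $n$. The function $\ell_{k(x)}$ is nondecreasing, so
\[
\int_{I_{n-1}}\log\frac1{\ell_{k(x)}}\de x\le2^{-n}\log\frac1{\epsilon_n}\le2\int_{I_n}\log\frac1{\ell_{k(x)}}\de x .
\]
Consequently (i) holds if and only if $\sum_n2^{-n}\log(1/\epsilon_n)=\infty$. The sequence is $(\delta_n)$-dense at $\theta_*$ with $\delta_n=C\epsilon_n$ for large $n$. Hence (i) implies (ii) by Proposition \ref{prop:unique}.

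Suppose that (i) fails. Fix $\theta_*\in(0,\pi/2)$ with irrational cotangent, and put $r_k=\theta_*+\sum_{j\ge k}\ell_j$. Since $|\cot'|\ge1$, for large $k$ we can choose $\theta_k\in[r_k,r_k+\ell_k/2]$ so that $\cot\theta_k$ is an integer multiple of $1/\lceil2/\ell_k\rceil$. Then $\ell_k/2\le\theta_k-\theta_{k+1}\le3\ell_k/2$. Complete this to a strictly decreasing sequence in $(\theta_*,\theta_*+\pi/2)$ by choosing the finitely many initial angles with rational cotangents. By \eqref{eq:poly}, $\kappa(\Theta_n)\le C\epsilon_n^{-6}$. So \eqref{eq:hyp} holds, and the sequence is not determining by Proposition \ref{prop:nonunique}.
\end{proof}

For $\ell_k$ comparable to $k^{-1}(\log k)^{-1-\alpha}$, $\alpha>0$, condition (i) holds exactly when $\alpha\le1$. This gives the examples in the abstract. In terms of the free Schr\"odinger equation, the position densities at the times $1/\log k$, $k\ge2$, determine every $L^2$ solution up to a constant phase.

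The condition of Proposition \ref{prop:unique} is also sharp without any monotonicity. If $\sum_n2^{-n}\log(1/\delta_n)<\infty$, take $\theta_*$ as above. Let $\Theta$ consist of the angles in $I_n$, $n\ge1$, whose cotangents are integer multiples of $1/\lceil1/\delta_n\rceil$. This set is $(\delta_n)$-dense at $\theta_*$. By \eqref{eq:poly}, $\log\kappa(\Theta_n)\le C+C\sum_{m\le n}\log(1/\delta_m)$, so \eqref{eq:hyp} holds and $\Theta$ is not determining.

\section{Discussion}

Proposition \ref{prop:main} gives the exact spacing at which informational completeness with respect to pure states is guaranteed. The contrast with mixed states is large. These require a dense set of angles \cite{KS}, whereas a single convergent sequence can determine all pure states.

We have not classified every individual sequence. If $\sum_k|\theta_k-\theta_*|=\infty$ but $\sum_k\ell_k\log(1/\ell_k)<\infty$, our counterexamples use the freedom to move each angle by a fraction of the adjacent gap, so as to reach a rational direction. This freedom matters for the method. Matou\v sek, P\v r\'\i v\v etiv\'y and \v Skovro\v n \cite{MPS} showed that, for suitable sets of $k$ directions, two distinct point sets with the same line sums need at least $2^{ck/\log k}$ points. One therefore cannot expect a bound like \eqref{eq:poly} for arbitrary angles. We do not know whether the particular sequence $\theta_k=k^{-1/2}$ is determining, nor whether the answer in this intermediate range can depend on arithmetic.

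Finally, our indistinguishable states contain pieces placed very far apart in phase space, and the construction gives no bound on their energy. Whether they can be chosen in the Schwartz space remains open.

\end{document}
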